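\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Cylinders in families of affine planes]
{Cylinders in families of affine planes:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14R25, 14R10, 14D06.\\
\mbox{\hspace{11pt}}{\it Key words}: affine plane, cylinder, variable,
Galois descent}


\begin{abstract}
We give a short proof of the theorem of Kaliman and Zaidenberg that a
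family of complex affine planes is generically a product. The coordinates
are obtained by taking traces, starting from a variable whose Galois
conjugates have the least possible degree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\to S$ be a morphism of smooth complex quasi-projective varieties,
with $S$ irreducible. One says that $f$ {\em contains a cylinder}
$S_0\times\C^n$ if $S_0\subset S$ is Zariski open and nonempty, and some
isomorphism $\varphi$ makes the square
$$
\begin{CD}
f^{-1}(S_0) @>{\varphi}>> S_0\times\C^n\\
@V{f}VV @VV{pr_1}V\\
S_0 @= S_0
\end{CD}
$$
commute. Our purpose is to give an elementary proof of the following result.

\begin{thm}[Kaliman--Zaidenberg \cite{KalZai}]\label{mt}
If $f$ is smooth and its general fibers are isomorphic to $\C^2$, then $f$
contains a cylinder $S_0\times\C^2$.
\end{thm}

For families of affine lines see \cite{KamMiy}. Theorem \ref{mt} is a step
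in Kaliman's proof \cite{Kal} that a polynomial on $\C^3$ whose general
fibers are planes is a variable.

The proof in \cite{KalZai} compactifies the family and simplifies the
boundary by means of a relative contraction theorem and the
Ramanujam--Morrow classification of completions of $\C^2$ \cite{Ram,Mor}.
The shortest earlier argument that we know is due to Kraft and Russell
\cite{KraRus}, who state it for affine morphisms. They observe that the
generic fiber is a form of the affine plane, and then quote Kambayashi's
theorem \cite{Kam}, announced in \cite{Sha}, that separable forms of the
plane are trivial. The difficulty lies in that theorem. Its proof takes the
Jung--van der Kulk decomposition of the automorphism group of the plane as
an amalgamated product \cite{Jun,vdK}, and reduces a Galois cocycle to the
affine or the triangular subgroup, where its class is then shown to vanish.

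We keep the passage to the generic fiber from \cite{KraRus}, but carry out
the descent directly. Define the height of a polynomial as the largest degree
of its Galois conjugates. The main point is that {\em all variables of
minimal height are affine functions of a single pair of coordinates}
(Proposition \ref{pc}). A suitable trace of such a variable is therefore a
variable defined over the ground field, and one more trace gives the second
coordinate. No completions, amalgamated products, trees or cohomology are
needed. No theorem on the affine plane is quoted: the one fact about its
coordinates that is not immediate is proved in section 1.

That fact is a form of the inductive step in Jung's theorem. We prove it by
the differentiation method of Shestakov and Umirbaev \cite{SheUmi}, as
simplified by Kuroda \cite{Kur} and V\'en\'ereau \cite{Ven}; Jung's theorem
is derived by this method in \cite{Ven}. Our contribution is the height
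argument of section 2, which replaces the group theory. It is akin to peak
reduction \cite{ShpYu} and to the fixed point theorem for a finite group
acting on a tree \cite{Ser}. Section 3 completes the proof of
Theorem \ref{mt}.

\section{A division theorem}

Let $L$ be a field of characteristic zero and $B$ a polynomial ring in two
indeterminates over $L$. If $B=L[x,y]$, we call $(x,y)$ a {\em coordinate
pair}, $x$ a {\em variable}, and $y$ a {\em mate} of $x$. Then the mates of
$x$ are the generators of $B$ over $L[x]$, that is, the elements
\begin{equation}\label{mates}
cy+P(x),\qquad c\in L^*,\quad P\in L[T].
\end{equation}

\begin{thm}\label{div}
Let $(u,v)$ be a coordinate pair, and let $d$ denote the degree in $v$ on
$B=L[u][v]$. Then every variable $x$ with $d(x)>0$ has a mate $y$ with
$d(y)<d(x)$.
\end{thm}

\begin{proof}
Choose a mate $y$ with $d(y)$ minimal. Put $a=d(x)$ and $b=d(y)$, and suppose
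that $b\ge a$. The Jacobian $J=x_uy_v-x_vy_u$ is a unit of $B$, hence a
nonzero constant. By the chain rule, the partial derivative $\pa_y$ in the
coordinates $(x,y)$ equals $J^{-1}(x_u\pa_v-x_v\pa_u)$. So it raises $d$ by at
most $a-1$. Since $d(u)=0$,
\begin{equation}\label{upper}
d(\pa_y^{\,e}u)\le e(a-1)\qquad\text{for all } e\ge 1.
\end{equation}

Let $\xb,\yb\in B$ be the leading terms of $x,y$ as polynomials in $v$. Grade
the polynomial ring $L[\xi,\eta]$ by giving $\xi,\eta$ the weights $a,b$. If
$H\in L[\xi,\eta]$ has top homogeneous component $H_n$, of weight $n$, then
\begin{equation}\label{lead}
d\bigl(H(x,y)\bigr)\le n,\quad\text{with equality if and only if }
H_n(\xb,\yb)\ne0.
\end{equation}

Write $u=F(x,y)$, and let $F_n$ be the top component of $F$. As $n>0=d(u)$,
some irreducible factor $Q$ of $F_n$ vanishes at $(\xb,\yb)$. It is
homogeneous, say of weight $w$. The element $\xb$ is transcendental over $L$.
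Hence $Q$ involves $\eta$, and the prime ideal of all polynomials vanishing
at $(\xb,\yb)$ is not maximal, so that it equals $(Q)$. Write $F_n=Q^eR$ with
$e\ge1$ and $Q\nmid R$. In characteristic zero we have
$$
\pa_\eta^{\,e}F_n\equiv e!\,(\pa_\eta Q)^eR\not\equiv0\pmod Q.
$$
Thus $\pa_\eta^{\,e}F_n$ is the top component of $\pa_\eta^{\,e}F$, and it
does not vanish at $(\xb,\yb)$. By (\ref{lead}),
$$
d(\pa_y^{\,e}u)=n-eb\ge e(w-b).
$$

Comparison with (\ref{upper}) gives $w<a+b$. Since $b\ge a$, the only
monomials of weight less than $a+b$ are $\eta$ and powers of $\xi$. Therefore
$Q=c\eta+P(\xi)$ with $c\ne0$, and $w=b$. Now $Q(x,y)$ is a mate of $x$, and
$d(Q(x,y))<b$ by (\ref{lead}). This contradicts the choice of $y$.
\end{proof}

\section{Variables of minimal height}

\subsection{Terminology and notation}
Let a finite group $G$ act on $B$ by ring automorphisms, not necessarily
$L$-linear. It preserves $L=B^*\cup\{0\}$, and so takes coordinate pairs to
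coordinate pairs. Let $\deg$ be the total degree on $B$ with respect to some
fixed coordinate pair. The {\em height} of $g\in B$ is
$$
h(g)=\max_{\si\in G}\ \deg\si(g).
$$
It is $G$-invariant, it is a positive integer for $g\notin L$, and it
inherits from the degree the properties
\begin{equation}\label{ultra}
h(g+g')\le\max\{h(g),h(g')\},
\end{equation}
\begin{equation}\label{power}
h(P(g))=\deg P\cdot h(g)\qquad (g\notin L,\ \ 0\ne P\in L[T]).
\end{equation}
Let $m\ge1$ be the least height of a variable. We call a variable
{\em minimal} if its height is $m$. The set of minimal variables is nonempty
and $G$-stable.

\subsection{A maximum principle}
We are going to show that this set is very small.

\begin{prop}\label{pc}
There is a coordinate pair $(x,y)$ such that $L+Lx+Ly$ contains all minimal
variables.
\end{prop}

We first compare two of them.

\begin{lem}\label{two}
If $x$ and $u$ are minimal variables, then either $u\in L+Lx$ or $u$ is a
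mate of $x$.
\end{lem}

\begin{proof}
Take a mate $v$ of $u$, and let $d$ be the degree in $v$. Repeated use of
Theorem \ref{div} gives variables $x=x_0,x_1,\dots,x_r$, each a mate of the
preceding one, with
$$
d(x_0)>d(x_1)>\dots>d(x_r)=0.
$$
The variable $x_r$ is a polynomial in $u$. Computing total degrees in a
coordinate pair that contains $x_r$, we see that this polynomial has degree
one. So $x_r=\alpha u+\beta$ with $\alpha\in L^*$ and $\beta\in L$, and the
lemma follows if $r\le1$.

Suppose that $r\ge2$. Both $x_0$ and $x_r$ have the minimal height $m$, so
the maximum of $h(x_0),\dots,h(x_r)$ is attained at some index $i$ with
$0<i<r$. As $x_{i-1}$ and $x_{i+1}$ are mates of $x_i$, by (\ref{mates}) there
are $c\in L^*$ and $P\in L[T]$ with
$$
x_{i-1}-cx_{i+1}=P(x_i).
$$
Then $d(P(x_i))=d(x_{i-1})>d(x_i)$, whence $\deg P\ge2$. By (\ref{ultra}) and
(\ref{power}),
$$
2h(x_i)\le h(P(x_i))\le\max\{h(x_{i-1}),h(x_{i+1})\}\le h(x_i).
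$$
This is impossible, because $h(x_i)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pc}]
Fix a minimal variable $x$. If all minimal variables lie in $L+Lx$, let $y$
be any mate of $x$. Otherwise $x$ has a minimal mate $y$, by Lemma \ref{two}.
By the same lemma, every minimal variable $u\notin L+Lx$ has the form
$u=cy+P(x)$. Here $h(P(x))=h(u-cy)\le m=h(x)$, and so $\deg P\le1$ by
(\ref{power}).
\end{proof}

\section{Proof of Theorem \ref{mt}}

We now deduce Kambayashi's theorem in characteristic zero.

\begin{prop}\label{desc}
Let $L/K$ be a finite Galois extension of fields of characteristic zero, and
let $A$ be a $K$-algebra. If $B=A\otimes_KL$ is a polynomial ring in two
indeterminates over $L$, then $A$ is a polynomial ring in two indeterminates
over $K$.
\end{prop}

\begin{proof}
The group $G=\Gal(L/K)$ acts on $B$ through the second factor, and
$\Tr=\sum_{\si\in G}\si$ maps $B$ to $A$. Let $(\lambda_i)$ and
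$(\lambda_i^*)$ be bases of $L/K$ dual with respect to the trace form. The
identity $g=\sum_i\lambda_i^*\Tr(\lambda_ig)$ holds for $g\in L$, hence by
$A$-linearity for all $g\in B$. Consequently:
\begin{itemize}
\item[$(*)$] if $g$ lies outside an $L$-subspace $W\subset B$, then so does
$\Tr(\lambda g)$ for some $\lambda\in L$.
\end{itemize}

Take a minimal variable $u$. By $(*)$ with $W=L$, some
$p=\Tr(\lambda u)\in A$ is nonconstant. It is an $L$-linear combination of
the minimal variables $\si(u)$. By Proposition \ref{pc} it has degree one in
some coordinate pair, and so it is a variable of $B$.

Take a mate $z$ of $p$. Since $G$ fixes $p$, every $\si(z)$ is a mate of $p$,
and lies in $Lz+L[p]$ by (\ref{mates}). By $(*)$ with $W=L[p]$, some
$q=\Tr(\mu z)\in A$ lies in $Lz+L[p]$ but not in $L[p]$. Thus $B=L[p,q]$. The
inclusion $K[p,q]\subset A$ becomes an equality after tensoring with $L$,
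hence it is an equality.
\end{proof}

It remains to pass to the generic fiber, as in \cite[\S2]{KraRus}. We use two
standard facts about schemes.
\begin{itemize}
\item[(i)] Let a field $F$ be a filtered union of subrings $R_j$. A morphism
between $F$-schemes of finite type is defined over some $R_j$. Two finitely
presented $R_j$-schemes that become isomorphic over $F$ are already
isomorphic over some $R_l\supset R_j$ \cite[8.8.2]{EGA}.
\item[(ii)] A morphism of schemes over a field is an isomorphism if it
becomes one after an extension of the field \cite[2.7.1]{EGA}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mt}]
Shrink $S$ so that the fibers $X_s$ over all closed points are isomorphic to
$\A^2_\C$. They are reduced, $f$ being smooth, so this holds for the
scheme-theoretic fibers. By (i), $f$ is obtained by base change from a
morphism $f':X'\to S'$ of schemes of finite type over a finitely generated
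field $k\subset\C$. The scheme $S'$ is integral because $S$ is. Let $K$ be
its function field, and let $Y\to\Spec K$ be the generic fiber of $f'$.

Since $\C$ is algebraically closed and of infinite transcendence degree over
$k$, there is a $k$-embedding $K\hookrightarrow\C$. The composite
$\Spec\C\to\Spec K\to S'$ defines a closed point $s\in S$, and
$$
Y_\C=X'\times_{S'}\Spec\C=X_s\simeq\A^2_\C.
$$
By (i), $Y_R\simeq\A^2_R$ for some finitely generated $K$-subalgebra
$R\subset\C$. The quotient of $R$ by a maximal ideal is a finite extension of
$K$. Taking for $L$ its Galois closure, we get $Y_L\simeq\A^2_L$.

The algebra $A=\cO(Y)$ satisfies $A\otimes_KL=\cO(Y_L)$. So $A=K[p,q]$ by
Proposition \ref{desc}. The morphism $(p,q):Y\to\A^2_K$ becomes an
isomorphism over $L$, and is therefore an isomorphism by (ii). Finally, $K$
is the filtered union of the rings $\cO(U)$, where $U$ runs over the nonempty
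affine open subsets of $S'$. By (i), for one of them there is a
$U$-isomorphism $f'^{-1}(U)\simeq\A^2_U$. Extending scalars from $k$ to $\C$,
we obtain a cylinder over the nonempty open subset $S_0=U_\C$ of $S$.
\end{proof}

\end{document}
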